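\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\Dom}{\mathfrak D}
\newcommand{\Ha}{\mathcal H_a}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Spectral convergence without positivity]{Spectral convergence for Weil's quadratic form without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suzuki showed, under the Riemann hypothesis, that the eigenvalues of a differentiation operator attached to the localized Weil form converge to the distinct zeros of the zeta function. We treat every Dirichlet series with a functional equation of Riemann type, with no hypothesis on its zeros. After a generic perturbation of the form, which may be doubly exponentially small, the eigenvalues converge to all the distinct zeros, on and off the critical line. There are no spurious eigenvalues, the multiplicities are recovered, and the spectral entire functions converge. For the unperturbed form, the underlying limit formula holds if and only if only finitely many zeros lie off the line. The perturbation also makes the convergence stable under errors in the arithmetic data.
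\end{abstract}
\maketitle

\section{Introduction}

Let
\[
L(s)=\sum_{n\ge1}b_n\ell_n^{-s},\qquad b_1=1,\qquad 1=\ell_1<\ell_2<\cdots\to\infty,
\]
converge absolutely in some half-plane. Suppose that
\[
\xi_L(s):=P(s)\,q^s\prod_{j=1}^r\Gamma(\alpha_js+\mu_j)\,L(s)
\]
continues to an entire function of finite order that is real on $\Re s=1/2$. Here $P\ne0$ is a polynomial, $r\ge1$, $q>0$, $\alpha_j>0$, and $\mu_j\in\C$. Put
\[
d:=2\sum_j\alpha_j,\qquad \Xi(z):=\xi_L(1/2-iz).
\]
We write $\Gamma$ for the set of distinct zeros of $\Xi$ and $m_\gamma$ for their multiplicities. After a vertical shift of $L$, which is not needed for $\zeta$, we may assume that $\Xi(0)\Xi(i)\ne0$. Set
\[
\Delta_\Gamma(z):=\prod_{\gamma\in\Gamma}\Bigl(1-\frac z\gamma\Bigr)e^{z/\gamma}.
\]
Up to division by the first term, this class contains all functions of positive degree in the extended Selberg class. The Riemann hypothesis (RH) for $L$ is the assertion $\Gamma\subset\R$. It can be false: for the Davenport--Heilbronn function and for the Epstein zeta function of $m^2+5n^2$, infinitely many points of $\Gamma$ are nonreal \cite{DH36}.

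For Fourier transforms $F,G$ of functions in $C_c^\infty(-a,a)$, the Weil form is
\begin{equation}\label{eq_101}
Q_W(F,G):=\sum_{\gamma\in\Gamma}m_\gamma F(\gamma)\overline{G(\bar\gamma)}.
\end{equation}
By the explicit formula, it is determined by the factor $\xi_L/L$ and the terms of $L$ with $\ell_n<e^{2a}$. Let $\Ha$ be the domain of its closure. For $L=\zeta$ and under RH, $Q_W$ makes $\Ha$ a Hilbert space, and Suzuki \cite[Theorems 1.1 and 1.2]{Su26b} considered a self-adjoint extension $\overline\D_{a,\pi}$ of $\D_a=i\,d/dx$ in it. He proved that, as $a\to\infty$, its positive eigenvalues decrease to the positive points of $\Gamma$ and its normalized spectral function tends to $\Delta_\Gamma$. Both the construction and the proof rest on the positivity of $Q_W$. Our purpose is to dispense with positivity.

For $T>0$ and $\eps\ge0$, consider the Hermitian form
\begin{equation}\label{eq_102}
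[F,G]:=Q_W(F,G)+\frac{\eps}{2\pi}\int_{|t|>T}F(t)\overline{G(t)}\,dt
\end{equation}
on $\Ha$. When it is nondegenerate, $\Ha$ is a Pontryagin space with a reproducing kernel $J(w,z)$. When also $J(i,0)\ne0$, we define a real phase $\theta$ and an entire function $W$ by
\begin{equation}\label{eq_103}
e^{i\theta}:=-\frac{J(-i,0)}{J(i,0)},\qquad
W(z):=(z-i)J(-i,z)+e^{i\theta}(z+i)J(i,z).
\end{equation}
Suzuki's definition of $\overline\D_{a,\theta}$ then gives a self-adjoint operator in the Pontryagin space, whose spectrum is the zero set of $W$ (Lemma~\ref{lem_2_1}). If $\Xi$ is even, then $\theta=\pi$. Thus for $L=\zeta$ and $\eps=0$ we recover his operator.

\begin{theorem}\label{thm_1}
There is a constant $c_L>0$ and, for all large $a$ and all $T$ with
\begin{equation}\label{eq_104}
a^6\le T\le c_Le^{a/(2d)},
\end{equation}
a set $\mathcal E_{a,T}\subset[1,2]$ of measure $O(a^5/T)$, such that the following holds for
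\begin{equation}\label{eq_105}
\eps=\exp(-cT^4),\qquad c\in[1,2]\setminus\mathcal E_{a,T}.
\end{equation}
Fix a disc $D$ centred at the origin whose boundary does not meet $\Gamma$. For large $a$, the operator $\overline\D_{a,\theta}$ is defined, and its spectrum in $D$ consists of algebraically simple eigenvalues $t_{a,\gamma}$, one for each $\gamma\in\Gamma\cap D$. They satisfy
\begin{equation}\label{eq_106}
|t_{a,\gamma}-\gamma|+\Bigl|J(\overline{t_{a,\gamma}},t_{a,\gamma})-\frac1{m_\gamma}\Bigr|\le\eps^{1-o(1)}\qquad(a\to\infty)
\end{equation}
uniformly in $T$ and $c$. Moreover, $t_{a,\gamma}$ is real if and only if $\gamma$ is real.
\end{theorem}

For the largest $T$ in \eqref{eq_104}, both the perturbation and the error are doubly exponentially small in $a$. With this $T$, the Borel--Cantelli lemma shows that almost every fixed $c\in[1,2]$ is allowed for all large integers $a$.

The eigenvalue convergence comes from two limit formulas for entire functions.

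\begin{theorem}\label{thm_2}
Under \eqref{eq_104} and \eqref{eq_105}, there are real numbers $\beta=\beta(a,T,\eps)$ such that
\begin{align}
e^{-\beta z}\,\frac{W(z)}{W(0)}&\longrightarrow\Delta_\Gamma(z),\label{eq_107}\\
e^{-\beta(z+\bar w)}\,\frac{J(w,z)}{J(0,0)}&\longrightarrow\overline{\Delta_\Gamma(w)}\,\Delta_\Gamma(z)\label{eq_108}
\end{align}
as $a\to\infty$, locally uniformly in $z,w\in\C$. If $\Xi$ is even, then $\beta=0$.
\end{theorem}

We next determine exactly when the perturbation and the exceptional set can be omitted.

\begin{theorem}\label{thm_3}
Let $\eps=0$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma\setminus\R$ is finite.
\item[(ii)] $Q_W$ is nondegenerate on $\Ha$ for all large $a$.
\item[(iii)] For some real $\beta=\beta(a)$, formula \eqref{eq_108} holds as $a\to\infty$ through all values at which $Q_W$ is nondegenerate.
\end{enumerate}
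Under these conditions \eqref{eq_107} holds, with $\beta=0$ if $\Xi$ is even. In particular, the eigenvalues of $\overline\D_{a,\theta}$ converge to the points of $\Gamma$, one to each. If {\rm(i)} fails, then for any continuous functions $T(a)>0$ and $\eps(a)\ge0$ with $\eps(a)\to0$, the form \eqref{eq_102} is degenerate for arbitrarily large $a$.
\end{theorem}

For the Davenport--Heilbronn function, therefore, the unperturbed limit formula \eqref{eq_108} is false, and Theorem~\ref{thm_1} cannot hold with $\mathcal E_{a,T}$ empty.

Even under RH, the second term in \eqref{eq_102} gives a stability that the original operator lacks. For a bounded real measurable function $\omega$, put
\begin{equation}\label{eq_109}
Q(F,G):=Q_W(F,G)+\frac1{2\pi}\int_\R\omega(t)F(t)\overline{G(t)}\,dt.
\end{equation}
Errors in the coefficients of the explicit formula produce forms of this shape.

\begin{theorem}\label{thm_4}
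{\rm(a)} Theorems~\ref{thm_1} and~\ref{thm_2} hold with $Q$ in place of $Q_W$, uniformly for $|\omega|\le\exp(-4T^4)$. The set $\mathcal E_{a,T}$ and the number $\beta$ then depend on $\omega$, and the assertions $\theta=\pi$ and $\beta=0$ require $\omega$ to be even as well.

{\rm(b)} Let $L=\zeta$, assume RH, and take $\eps=0$ and $\omega\equiv\exp(-4a^{24})$. Then, for any choice of self-adjoint extensions of $\D_a$, every real number is a limit of eigenvalues as $a\to\infty$.
\end{theorem}

With $T=a^6$, part (a) shows that for $\zeta$ it suffices to know the coefficients $\Lambda(n)$, $n\le X=e^{2a}$, to $O(\log^{24}X)$ digits. By part (b), an error of the same size destroys the convergence when $\eps=0$.

A proof of RH for $\zeta$ has been announced by Alp\"oge; see the footnote in \cite[Section 1]{Su26c}. Nothing here depends on it. Granting it, Suzuki's theorems become unconditional, and the new information for $\zeta$ itself is Theorem~\ref{thm_4}. The functions that violate RH remain outside the reach of arguments based on positivity of $Q_W$. Two limitations should be noted. We claim no monotonicity in $a$. Also, when $\Gamma\setminus\R$ is infinite, we do not decide whether the unperturbed spectra converge along some sequence of values of $a$.

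\medskip

The operators $\overline\D_{a,\theta}$ were introduced in \cite{Su26a}, following work of Connes, Consani, and Moscovici \cite{CCM25}. There RH is avoided by shifting the form until it is positive. All eigenvalues are then real, so they cannot approach a nonreal zero. For $\zeta$ under RH and with $\eps=0$, the limit $1/m_\gamma$ in \eqref{eq_106} and the rank-one limit of the kernel are due to Suzuki \cite[Proposition 2.3 and Section 8]{Su26c}. In \cite{Su26d} he studies the case in which RH fails, up to the first $a$ at which positivity is lost. The equivalence of (i) and (ii) is close to Yoshida's nondegeneracy criterion for RH \cite{Yo92} and to Bombieri's count of negative eigenvalues \cite{Bo00}. Our proof of (i)$\Rightarrow$(iii) adapts the Hilbert--Schmidt argument of \cite{Su26b}.

The difficulty in the indefinite case resembles that of spurious poles in Pad\'e approximation. The implication (i)$\Rightarrow$(iii) is analogous to Gonchar's theorem on rational perturbations of Markov functions \cite{Go75}. In that theory, regularization by discarding small singular values does not always remove spurious poles \cite{Ma13}.

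The proof of Theorem~\ref{thm_2} begins by diagonalizing the two terms of \eqref{eq_102} simultaneously. Truncating the inverse Fourier transform of $\Xi$ gives a function that nearly lies in the radical of $Q_W$, an idea taken from Connes and Consani \cite{CC23}. We deduce that the span of the eigenfunctions with small eigenvalues is almost stable under division by $z$. At most scales, an approximate version of the algorithm of Hitt \cite{Hi88} and Sarason \cite{Sa88} for nearly invariant subspaces then extracts a common factor from this span. We identify its limit as $\Delta_\Gamma$. Finally, Boole's lemma shows that this factor dominates the kernel for most $\eps$. No bound for the number of negative eigenvalues is needed.

Section~\ref{section_2} constructs the local spaces and operators, and Section~\ref{section_3} constructs the common factor. Theorems~\ref{thm_1}, \ref{thm_2}, and~\ref{thm_4} are proved in Section~\ref{section_4}, and Theorem~\ref{thm_3} in Section~\ref{section_5}.

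\section{Preliminaries}\label{section_2}

In Sections~\ref{section_2}--\ref{section_4} we use the form $Q$ of \eqref{eq_109} in place of $Q_W$ in \eqref{eq_102}. Thus Theorem~\ref{thm_4}(a) is proved together with the case $\omega=0$. Implied constants may depend on $L$.

\subsection{Notation and basic facts}

We write $\widehat u(z)=\int u(x)e^{izx}dx$ and $F^\sharp(z)=\overline{F(\bar z)}$. On the Fourier image $\PW_a$ of $L^2(-a,a)$ we use the inner products
\[
\langle F,G\rangle=\frac1{2\pi}\int_\R F\overline G\,dt,\qquad
\langle F,G\rangle_T=\frac1{2\pi}\int_{|t|>T}F\overline G\,dt,
\]
with norms $\|\cdot\|$ and $\|\cdot\|_T$. A \emph{test function} is the transform of an element of $C_c^\infty(-a,a)$. The transform $k_w$ of $e^{-i\bar wx}\mathbf 1_{(-a,a)}$ satisfies
\[
F(w)=\langle F,k_w\rangle,\qquad \|k_w\|\le\sqrt{2a}\,e^{a|\Im w|}.
\]
If $F\in\PW_a$ and $F(0)=0$, then $\|F/z\|\le2a\|F\|$ by Poincar\'e's inequality.

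We have $\Xi^\sharp=\Xi$, and $L(s)\to1$ uniformly as $\Re s\to\infty$. Hence $\Gamma$ lies in a horizontal strip and $m_{\bar\gamma}=m_\gamma$. As for $\zeta$, the formulas of Stirling and Jensen and the Phragm\'en--Lindel\"of principle show that $\Xi$ decays exponentially in horizontal strips and that
\begin{equation}\label{eq_201}
\log^+|\Xi(z)|\ll(1+|z|)\log(2+|z|),\qquad
\sum_{|\Re\gamma-t|\le1}m_\gamma\ll\log(2+|t|).
\end{equation}

We shall use two classical results. Fuchs \cite{Fu64} proved that the minimum of $\|F\|_T^2/\|F\|^2$ on $\PW_a$ is asymptotic to $4\sqrt{\pi aT}\,e^{-2aT}$ as $aT\to\infty$. Hence, for large $aT$,
\begin{equation}\label{eq_202}
\|F\|_T\le\|F\|\le e^{aT}\|F\|_T\qquad(F\in\PW_a).
\end{equation}
Boole's lemma (see \cite{Lo46}) states that, for finitely many $\lambda_j\in\R$ and $y_j>0$, the set of real $x$ with $|\sum y_j/(\lambda_j+x)|>Y$ has measure $2\sum y_j/Y$. Splitting into four parts and passing to the limit gives, for $\lambda_j\to\infty$ and complex $y_j$,
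\begin{equation}\label{eq_203}
\operatorname{meas}\Bigl\{x\in\R:\Bigl|\sum_j\frac{y_j}{\lambda_j+x}\Bigr|>Y\Bigr\}\ll\frac1Y\sum_j|y_j|.
\end{equation}

\subsection{Local Pontryagin spaces and reproducing kernels}

Let
\[
\Ha=\Bigl\{F\in\PW_a:\|F\|_{\log}^2:=\frac1{2\pi}\int_\R|F(t)|^2\log(2+|t|)\,dt<\infty\Bigr\}.
\]
Test functions are dense in $\Ha$, and the inclusion $\Ha\subset\PW_a$ is compact \cite[Sections 3 and 4.1]{Su26a}.

Put $g=\xi_L/L$. For large $\Re s$ we have $-L'/L(s)=\sum_\ell\Lambda_L(\ell)\ell^{-s}$, where $\ell$ runs over products of the $\ell_n$. Let $F,G$ be test functions and $H=FG^\sharp=\widehat f$. Integrating $H\Xi'/\Xi$ along $\Im z=\pm\sigma$, with $\sigma$ large, gives the explicit formula $Q_W(F,G)=\mathcal I(H)+\overline{\mathcal I(H^\sharp)}$, where
\[
\mathcal I(H)=\frac1{2\pi}\int_{\Im z=\sigma}H(z)\frac{g'}{g}\Bigl(\frac12-iz\Bigr)dz-\sum_{\ell<e^{2a}}\frac{\Lambda_L(\ell)}{\sqrt\ell}f(-\log\ell).
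\]
Outside a bounded set, the contour can be moved to the real axis. There $2\Re(g'/g)(1/2-it)=d\log|t|+O(1)$. Hence
\begin{equation}\label{eq_204}
Q_W(F,F)=d\,\|F\|_{\log}^2+O_a(\|F\|^2).
\end{equation}
If $\chi\in C_c^\infty(\R)$ equals $1$ on $[-a,a]$, then $2\pi F(\gamma)=\int F(t)\widehat\chi(\gamma-t)dt$. By Cauchy--Schwarz and \eqref{eq_201},
\begin{equation}\label{eq_205}
\|F\|_\Gamma^2:=\sum_\gamma m_\gamma|F(\gamma)|^2\ll_a\|F\|_{\log}^2.
\end{equation}
Thus \eqref{eq_101} and \eqref{eq_204} extend to $\Ha$. Clearly $Q(zF,G)=Q(F,zG)$ when $F,G,zF,zG\in\Ha$, and $Q(F^\sharp,G^\sharp)=Q(G,F)$. The same identities hold for $[\cdot,\cdot]$.

By \eqref{eq_204}, the forms $Q$ and $[\cdot,\cdot]$ are closed and bounded below. They define self-adjoint operators $A_a$ and $A_{a,\eps}$ in $(\PW_a,\langle\cdot,\cdot\rangle)$ with compact resolvent. The form $[\cdot,\cdot]$ is nondegenerate exactly when $A_{a,\eps}$ is invertible. In that case $\Ha$ is a Pontryagin space, and
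\[
J_w:=A_{a,\eps}^{-1}k_w,\qquad J(w,z):=J_w(z)
\]
satisfy $[F,J_w]=F(w)$. Also $J(z,w)=J(\bar w,\bar z)=\overline{J(w,z)}$, so $\theta$ in \eqref{eq_103} is real and $W^\sharp=e^{-i\theta}W$. If $\Xi$ and $\omega$ are even, then $J(-w,-z)=J(w,z)$ and $\theta=\pi$. Finally, $W(0)=-2iJ(-i,0)$ and
\begin{equation}\label{eq_206}
\frac{W(z)}{W(0)}=\frac{z+i}{2i}\,\frac{J(i,z)}{J(i,0)}-\frac{z-i}{2i}\,\frac{J(-i,z)}{J(-i,0)}.
\end{equation}
Since $\Delta_\Gamma(\pm i)\ne0$, formula \eqref{eq_108} implies that $J(i,0)\neq0$ for large $a$, and then \eqref{eq_206} gives \eqref{eq_107}.

\subsection{The local differentiation operator}

On the Fourier side, $\D_a$ is multiplication by $z$ on test functions. Its range consists of the test functions vanishing at $0$. These are dense in $\{F\in\Ha:F(0)=0\}$, where division by $z$ is bounded. Hence $\Dom(\overline\D_a)=\{F\in\Ha:zF\in\Ha\}$. As in \cite[Section 3.1]{Su26b}, we obtain $\overline\D_{a,\theta}$ by adjoining to this domain the vector $V$ with image $V_1$, where
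\[
V:=J_{-i}+e^{i\theta}J_i,\qquad V_1:=iJ_{-i}-ie^{i\theta}J_i=zV-W.
\]

\begin{lemma}\label{lem_2_1}
Suppose that $A_{a,\eps}$ is invertible and $J(i,0)\ne0$. Then $\overline\D_{a,\theta}$ is well defined and self-adjoint for $[\cdot,\cdot]$. Its spectrum is the zero set of $W$, and a zero of order $k$ is an eigenvalue of algebraic multiplicity $k$.
\end{lemma}

\begin{proof}
For $F\in\Dom(\overline\D_a)$,
\[
[zF,V]=-iF(-i)+ie^{-i\theta}F(i)=[F,V_1].
\]
If $W$ belonged to $\Ha$, this would give $[F,W]=0$ on a dense set, contrary to $W(0)\ne0$. So $W\notin\Ha$, $V\notin\Dom(\overline\D_a)$, and the operator is well defined. Since $[J_i,J_i]=[J_{-i},J_{-i}]$, the number $[V_1,V]$ is real. Hence the operator is symmetric.

Its domain consists of those $F\in\Ha$ for which $zF-\alpha W\in\Ha$ for some $\alpha\in\C$, and $zF-\alpha W$ is the image of $F$. The equation $(\overline\D_{a,\theta}-w)F=G$ therefore reads
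\[
F=\frac{G+\alpha W}{z-w}.
\]
By the Paley--Wiener theorem, this quotient lies in $\Ha$ whenever it is entire. If $W(w)\ne0$, exactly one $\alpha$ makes it entire, so $w$ is in the resolvent set. This applies to some real $w$, which proves self-adjointness. If $w$ is a zero of order $k$, the same formula shows by induction that the root space has the basis $W/(z-w)^j$, $1\le j\le k$.
\end{proof}

\section{Preparations for the proofs}\label{section_3}

In this section and the next, $a$ is large, $T$ satisfies \eqref{eq_104}, and $|\omega|\le\exp(-4T^4)$. All estimates are uniform in $T$ and $\omega$. We abbreviate
\[
Z:=e^{aT},\qquad M:=\exp(a^4T),\qquad \delta:=\exp(-3T^4).
\]

\subsection{Functions close to the radical}

\begin{lemma}\label{lem_3_1}
If $c_L$ is small enough, the following holds. Let $G=\Xi/p$ be entire, where $p$ is a polynomial. There are test functions $G_a\in\Dom(A_a)$ with $\|G_a\|\le\|G\|$ and
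\begin{equation}\label{eq_301}
|G(z)-G_a(z)|\ll_G(1+|z|)^{-2}\exp(-4T^4)\qquad(|\Im z|\le T).
\end{equation}
For $a\ge a_0(G)$ they satisfy
\begin{equation}\label{eq_302}
\Bigl|Q(F,G_a)-\sum_\gamma m_\gamma F(\gamma)\overline{G(\bar\gamma)}\Bigr|\le\delta\|F\|\qquad(F\in\Ha).
\end{equation}
\end{lemma}

\begin{proof}
For $\Re w>0$ and integers $n\ge0$ we have $|\Gamma(w)|\le|w|^{-n}\Gamma(\Re w+n)$. With Stirling's formula and $\Xi^\sharp=\Xi$, this gives
\[
|G(z)|\ll_G|z|^{-4}\exp\bigl(\tfrac d2\,y\log y+Cy\bigr)\qquad(y=|\Im z|\ge y_0),
\]
where $C$ and $y_0$ depend only on $L$. Fix $\eta>0$ with $\frac d2\log\eta+C\le-1$. Write $G=\widehat v$, and move the inversion integral to $\Im z=-\operatorname{sgn}(x)\,\eta e^{2|x|/d}$ when $|x|$ is large. We obtain
\[
v^{(k)}(x)\ll_G\exp(-\eta e^{2|x|/d})\qquad(k=0,1,2).
\]
Choose $\chi_a\in C_c^\infty(-a,a)$ with values in $[0,1]$, equal to $1$ on $|x|\le a-1$, and with uniformly bounded first and second derivatives. Put $G_a=\widehat{\chi_av}$. For $|\Im z|\le e^{a/(2d)}$, two integrations by parts give
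\[
(1+|z|)^2|G(z)-G_a(z)|\ll_G\int_{a-1}^\infty\exp\bigl(xe^{a/(2d)}-\eta e^{2x/d}\bigr)dx\ll\exp\bigl(-\tfrac\eta2e^{2(a-1)/d}\bigr).
\]
This proves \eqref{eq_301} if $c_L\le1$ and $8c_L^4\le\eta e^{-2/d}$. Since $|F(\gamma)|\le e^{O(a)}\|F\|$ and $\sum m_\gamma(1+|\gamma|)^{-2}<\infty$, every test function lies in $\Dom(A_a)$. The same bounds, together with \eqref{eq_301} and the bound for $\omega$, give \eqref{eq_302}.
\end{proof}

If $G$ vanishes on $\Gamma$, then \eqref{eq_302} says that $\|A_aG_a\|\le\delta$. In particular, $\Omega:=\Xi_a/\Xi_a(0)$ satisfies
\begin{equation}\label{eq_303}
\Omega(0)=1,\qquad\|\Omega\|\ll1,\qquad\|A_a\Omega\|\ll\delta.
\end{equation}
For $\gamma\in\Gamma$, let $G^\gamma$ be the multiple of $\Xi(z)/(z-\gamma)^{m_\gamma}$ with $G^\gamma(\gamma)=1/m_\gamma$. Then \eqref{eq_302} gives
\begin{equation}\label{eq_304}
\|k_{\bar\gamma}-A_aG_a^\gamma\|\le\delta\qquad(a\ge a_0(\gamma)).
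\end{equation}

\begin{lemma}\label{lem_3_2}
If $F\in\Dom(A_a)$ and $F(0)=0$, then $F/z\in\Dom(A_a)$ and
\[
\|A_a(F/z)\|\le a^2\bigl(\|A_aF\|+\delta\|F\|\bigr).
\]
\end{lemma}

\begin{proof}
Every $G\in\Ha$ can be written as $G(0)\Omega+zG_1$ with $G_1\in\Ha$ and $\|G_1\|\ll a^{3/2}\|G\|$. Hence
\[
Q(F/z,G)=\overline{G(0)}\,Q(F/z,\Omega)+Q(F,G_1)\ll a^{3/2}\bigl(\delta\|F\|+\|A_aF\|\bigr)\|G\|.\qedhere
\]
\end{proof}

\subsection{Simultaneous diagonalization and good scales}

By \eqref{eq_202}, $(\PW_a,\langle\cdot,\cdot\rangle_T)$ is a Hilbert space in which $Q$ is closed, bounded below, and has compactly embedded domain. It therefore has an orthonormal basis $(\phi_j)$ with
\[
Q(\phi_j,G)=\lambda_j\langle\phi_j,G\rangle_T\quad(G\in\Ha),\qquad\lambda_j\in\R,\quad\lambda_j\to\infty.
\]
For $f\in\PW_a$, the functional $\langle\cdot,f\rangle$ has norm at most $Z\|f\|$ on this space. Thus
\begin{equation}\label{eq_305}
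\sum_j|\langle f,\phi_j\rangle|^2\le Z^2\|f\|^2,\qquad
A_{a,\eps}^{-1}f=\sum_j\frac{\langle f,\phi_j\rangle}{\lambda_j+\eps}\,\phi_j,
\end{equation}
where the inverse exists whenever $-\eps$ is not one of the $\lambda_j$. For $x>0$, put
\[
\mathcal N(x):=\operatorname{span}\{\phi_j:|\lambda_j|\le x\},\qquad
\nu(x):=\sum_{|\lambda_j|\le x}|\phi_j(0)|^2.
\]
Then $\|A_aF\|\le x\|F\|_T$ on $\mathcal N(x)$, and $\nu(x)\le\sum_j|\phi_j(0)|^2\le2aZ^2$.

If $F=\sum f_j\phi_j\in\Dom(A_a)$, then $\lambda_jf_j=\langle A_aF,\phi_j\rangle$. Splitting the series for $F(0)$ at $|\lambda_j|=x$ and using \eqref{eq_305}, we get
\begin{equation}\label{eq_306}
|F(0)|\le\nu(x)^{1/2}\|F\|_T+Z^3x^{-1}\|A_aF\|.
\end{equation}
Taking $F=\Omega$ shows that $\nu(x)\gg1$ for $x\ge Z^4\delta$. So the total increase of $\log\nu$ on $[Z^4\delta,\infty)$ is $O(aT)$.

By a \emph{scale} we mean a number $\tau=e^{-n}$, where $n$ is an integer with $T^4-1\le n\le2T^4$. Every scale satisfies $\tau/M\ge Z^4\delta$. We call $\tau$ \emph{good} if
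\begin{equation}\label{eq_307}
\nu(M^2\tau)\le(1+T^{-1})\,\nu(\tau/M).
\end{equation}
If $\tau$ is not good, then $\log\nu$ increases by at least $1/(2T)$ on $(\tau/M,M^2\tau]$. Each point lies in $O(\log M)$ of these intervals. Therefore
\begin{equation}\label{eq_308}
\#\{\text{scales that are not good}\}\ll T\cdot\log M\cdot aT=a^5T^3.
\end{equation}

\subsection{The common factor}

Fix a good scale $\tau$, and put
\[
\nu:=\nu(\tau/M)\gg1,\qquad
\Phi:=\frac1\nu\sum_{|\lambda_j|\le\tau/M}\overline{\phi_j(0)}\,\phi_j.
\]
Then
\begin{equation}\label{eq_309}
\Phi(0)=1,\quad\|\Phi\|_T=\nu^{-1/2},\quad\|A_a\Phi\|\le\frac{\tau}{M\sqrt\nu},\quad|\Phi(z)|\le Z^2e^{a|z|}.
\end{equation}
The function $\nu\Phi$ is the reproducing kernel of $\mathcal N(\tau/M)$ at $0$. This space is invariant under $\sharp$, so $\Phi^\sharp=\Phi$. Likewise, $\Phi$ is even if $\Xi$ and $\omega$ are even.

\begin{lemma}\label{lem_3_3}
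Let $F\in\Dom(A_a)$ satisfy $\|F\|_T\le1$ and $\|A_aF\|\le M\tau$. There is a polynomial $h$ such that, for $|z|\le T/9$,
\[
|F(z)-\Phi(z)h(z)|\le Z^{-a},\qquad|h(z)-F(0)|\le9\sqrt\nu\,|z|/T.
\]
\end{lemma}

\begin{proof}
Put $N=\lceil a^2T\rceil$, $F_0=F$, and $F_{k+1}=(F_k-F_k(0)\Phi)/z$. We claim that, for $0\le k\le N$,
\begin{equation}\label{eq_310}
\|F_k\|_T\le(3/T)^k,\qquad\|A_aF_k\|\le T^kM\tau,\qquad|F_k(0)|\le2\sqrt\nu\,(3/T)^k.
\end{equation}
The first two bounds hold for $k=0$. Suppose they hold for some $k\le N$. By \eqref{eq_306} with $x=M^2\tau$ and by \eqref{eq_307},
\[
|F_k(0)|\le\sqrt{2\nu}\,(3/T)^k+Z^3T^k/M.
\]
Since $\log T\ll a$, we have $Z^3T^{2N}=\exp(O(a^3T))=o(M)$. This gives the third bound. Consequently $\|F_k-F_k(0)\Phi\|_T\le3(3/T)^k$. Division by $z$ multiplies $\|\cdot\|_T$ by at most $1/T$, which gives the first bound for $k+1$. By Lemma~\ref{lem_3_2}, \eqref{eq_202}, and \eqref{eq_309},
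\[
\|A_aF_{k+1}\|\le a^2\bigl(T^kM\tau+2\tau/M+3Z\delta\bigr)\le T^{k+1}M\tau.
\]
This proves \eqref{eq_310}.

By construction, $F=\Phi h+z^NF_N$ with $h(z)=\sum_{k<N}F_k(0)z^k$. For $|z|\le T/9$, summing a geometric series gives the bound for $h$, and
\[
|z^NF_N(z)|\le3^{-N}\sqrt{2a}\,e^{aT/9}Z\le Z^{-a}.\qedhere
\]
\end{proof}

By Hadamard's theorem, $\Phi(z)=e^{\beta z}\Phi_0(z)$, where $\Phi_0=\prod_j(1-z/z_j)e^{z/z_j}$ is the product over the zeros of $\Phi$ and $\beta=\Phi'(0)$. The number $\beta$ is real, and it vanishes if $\Phi$ is even.

\begin{lemma}\label{lem_3_4}
Uniformly over good scales, we have $\log^+|\Phi_0(z)|\ll|z|^{3/2}$ and $\beta\ll aT$, and $\Phi_0\to\Delta_\Gamma$ locally uniformly as $a\to\infty$.
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma~\ref{lem_3_1}, vanishing on $\Gamma$, with $\|G\|=1$. Lemma~\ref{lem_3_3} applies to $G_a$ and yields polynomials $h$ with
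\begin{equation}\label{eq_311}
\sup_{|z|\le T/9}|G(z)-\Phi(z)h(z)|\longrightarrow0.
\end{equation}

First take $G=\Xi/\|\Xi\|$, and let $n(\rho)$ count the zeros of $\Phi$ in $|z|\le\rho$. By \eqref{eq_311}, $\Phi$ has no zero in a fixed disc about $0$. Jensen's formula for $\Phi h$ and \eqref{eq_201} give $n(\rho)\ll\rho\log(2+\rho)$ for $\rho\le T/18$. Jensen's formula for $\Phi$ and \eqref{eq_309} give $n(\rho)\ll a\rho$ for $\rho>T/18$. Since $a\le T^{1/6}$, we have $n(\rho)\ll\rho^{7/6}$ throughout. Hence $\sum|z_j|^{-3/2}\ll1$. The inequality $\log^+|(1-w)e^w|\ll|w|^{3/2}$ now gives the first assertion.

The functions $\Phi_0$ are thus locally bounded, with $\Phi_0(0)=1$. So $|\Phi_0|\ge1/2$ on a fixed disc $|z|\le\rho_0$. Comparison with \eqref{eq_309} at $z=\pm\rho_0$ gives $\beta\ll aT$.

Let $\Psi$ be a limit of $\Phi_0$ along a sequence with $a\to\infty$. By \eqref{eq_311} and Hurwitz's theorem, the order of $\Psi$ at any point is at most that of $G$. We may take for $G$ a multiple of $\Xi(z)/(z-\gamma)^{m_\gamma-1}$, for any $\gamma\in\Gamma$. Hence all zeros of $\Psi$ are simple and lie in $\Gamma$. Conversely, for fixed $\gamma\in\Gamma$, \eqref{eq_304} and \eqref{eq_309} give
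\[
|\Phi(\gamma)|\le\|A_a\Phi\|\,\|G_a^{\bar\gamma}\|+\delta\|\Phi\|\ll_\gamma\exp(-T^4).
\]
Since $\beta\ll aT$, it follows that $\Psi(\gamma)=0$. Finally, $\Psi$ has order at most $3/2$, $\Psi(0)=1$, and $\Psi'(0)=0$. Hadamard's theorem gives $\Psi=\Delta_\Gamma$, and Montel's theorem completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm_1}, \ref{thm_2}, and~\ref{thm_4}}\label{section_4}

For $c\in[1,2]$, the number $\eps=\exp(-cT^4)$ lies in $(\tau/e,\tau]$ for a unique scale $\tau$. We put $c$ in $\mathcal E_{a,T}$ if $\tau$ is not good or if $-\eps$ is one of the $\lambda_j$. By \eqref{eq_308}, these $c$ have measure $O(a^5/T)$.

For each good $\tau$ we shall discard two further sets of $\eps\in(\tau/e,\tau]$, each of measure $O(\tau a^2/T)$. There are $O(T^4)$ scales and $|dc|=d\eps/(T^4\eps)$, so this adds $O(a^2/T)$ to the measure of $\mathcal E_{a,T}$.

\subsection{Proof of Theorem~\ref{thm_2}}

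Put $R=\sqrt{\log a}$ and $\psi_j(z)=e^{-\beta z}\phi_j(z)$. For $|z|\le R$, Lemma~\ref{lem_3_4} gives $|\Phi_0(z)|\le a^{o(1)}$ and $|e^{-\beta z}|\le Z^{O(R)}$. By Lemma~\ref{lem_3_3},
\[
|e^{-\beta z}F(z)-F(0)\Phi_0(z)|\le\frac{\sqrt{a\nu}}{T}\,\|F\|_T\qquad(F\in\mathcal N(M\tau)).
\]
This bounds the norm of a linear functional on $\mathcal N(M\tau)$. Hence
\begin{equation}\label{eq_401}
\sum_{|\lambda_j|\le M\tau}|\psi_j(z)-\phi_j(0)\Phi_0(z)|^2\le\frac{a\nu}{T^2}\qquad(|z|\le R).
\end{equation}
By \eqref{eq_305},
\[
\eps e^{-\beta(z+\bar w)}J(w,z)=\sum_j\frac{\eps}{\lambda_j+\eps}\,\overline{\psi_j(w)}\psi_j(z)=\Sigma_1+\Sigma_2+\Sigma_3,
\]
where the three sums are over $|\lambda_j|\le\tau/M$, $\tau/M<|\lambda_j|\le M\tau$, and $|\lambda_j|>M\tau$. Let $|z|,|w|\le R/4$.

In $\Sigma_1$ we have $\eps/(\lambda_j+\eps)=1+O(1/M)$. So \eqref{eq_401} and Cauchy--Schwarz give
\[
\Sigma_1=\nu\bigl(\overline{\Phi_0(w)}\Phi_0(z)+O(a/T)\bigr).
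\]
In $\Sigma_3$ we have $|\eps/(\lambda_j+\eps)|\le2/M$. So \eqref{eq_305} gives $|\Sigma_3|\le Z^{O(R)}/M=o(\nu)$.

Write $\sum'$ for summation over the range of $\Sigma_2$. By \eqref{eq_307}, $\sum'|\phi_j(0)|^2\le\nu/T$. Then \eqref{eq_401} gives $\sum'|\psi_j|^2\le a\nu/T$ on the circle of radius $R$. Expand $\psi_j(z)=\sum_{k\ge0}p_{jk}(z/R)^k$. By Parseval's identity, $\sum_j'|p_{jk}|^2\le a\nu/T$ for every $k$. By \eqref{eq_203}, the inequality
\[
\Bigl|{\sum_j}'\,\frac{\overline{p_{jk}}\,p_{jl}}{\lambda_j+\eps}\Bigr|\le\frac{2^{k+l}\nu}{a\tau}
\]
fails only on a set of $\eps$ of measure $O(2^{-k-l}\tau a^2/T)$. We discard the union of these sets over $k,l\ge0$. For the remaining $\eps$,
\[
|\Sigma_2|\le\frac\nu a\sum_{k,l\ge0}2^{-k-l}=\frac{4\nu}a.
\]

Combining the three estimates with Lemma~\ref{lem_3_4}, we obtain
\begin{equation}\label{eq_402}
\frac\eps\nu\,e^{-\beta(z+\bar w)}J(w,z)\longrightarrow\overline{\Delta_\Gamma(w)}\,\Delta_\Gamma(z)
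\end{equation}
locally uniformly. Dividing by the value at $z=w=0$ gives \eqref{eq_108}. Formula \eqref{eq_107} follows from \eqref{eq_206}. \qed

\subsection{Proof of Theorem~\ref{thm_1}}

By \eqref{eq_107}, Hurwitz's theorem, and Lemma~\ref{lem_2_1}, the spectrum in $D$ consists of simple eigenvalues $t_{a,\gamma}\to\gamma$, one for each $\gamma\in\Gamma\cap D$. The zeros of $W$ are symmetric about $\R$. Hence, for large $a$, $t_{a,\gamma}$ is real exactly when $\gamma$ is. It remains to prove \eqref{eq_106}.

Fix an enumeration $\gamma_0,\gamma_1,\dots$ of $\Gamma$, and put $B=\eps^{-1}(A_{a,\eps}-A_a)$. This is the contraction representing $\langle\cdot,\cdot\rangle_T$, and it does not depend on $\eps$. For $n\ge0$, let $f_{3n+1},f_{3n+2},f_{3n+3}$ be the vectors
\[
\bigl(x^n\mathbf 1_{(-a,a)}\bigr)^{\wedge},\qquad k_{\bar\gamma_n}-A_aG_a^{\gamma_n},\qquad BG_a^{\gamma_n},
\]
each normalized in $\|\cdot\|$ unless it is zero. By \eqref{eq_305} and \eqref{eq_203},
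\[
|\langle A_{a,\eps}^{-1}f_k,f_l\rangle|\le k^2l^2Z^3/\tau\qquad\text{for all }k,l\ge1,
\]
outside a set of $\eps$ of measure $O(\tau/Z)$. This is the second set that we discard. Let $\|f\|_*$ be the infimum of $\sum k^2|y_k|$ over all representations $f=\sum y_kf_k$. Then
\begin{equation}\label{eq_403}
|\langle A_{a,\eps}^{-1}f,f'\rangle|\le\eps^{-1}Z^3\|f\|_*\|f'\|_*.
\end{equation}
Expanding $e^{-i\bar wx}$ in powers of $x$ shows that $\|k_w\|_*\le Z$ and $\|k_w-k_{w'}\|_*\le Z|w-w'|$ for $w,w'$ in a fixed disc and large $a$. From now on, constants may depend on $D$. By \eqref{eq_304},
\[
k_{\bar\gamma}=A_{a,\eps}G_a^\gamma+r_\gamma,\qquad\|r_\gamma\|_*\ll\eps\qquad(\gamma\in\Gamma\cap D).
\]

Apply $A_{a,\eps}^{-1}$ and use \eqref{eq_403}. This gives $J(\bar\gamma,\pm i)\ll Z^4$, and hence $J(\pm i,\gamma)\ll Z^4$ by symmetry. On the other hand, $|J(\pm i,0)|\gg1/\eps$ by \eqref{eq_402}, because $\beta$ is real and $\nu\gg1$. By \eqref{eq_206}, the function $U(z)=e^{-\beta z}W(z)/W(0)$ therefore satisfies $|U(\gamma)|\le\eps Z^{O(1)}$.

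Write $t=t_{a,\gamma}$. The entire functions $U(z)/(z-t)$ converge to $\Delta_\Gamma(z)/(z-\gamma)$, which does not vanish at $\gamma$. Hence $|t-\gamma|\le\eps Z^{O(1)}$.

It follows that
\[
k_{\bar t}=A_{a,\eps}G_a^\gamma+r,\qquad k_t=A_{a,\eps}G_a^{\bar\gamma}+r',\qquad\|r\|_*+\|r'\|_*\le\eps Z^{O(1)}.
\]
Using $\|r\|\le\|r\|_*$, \eqref{eq_301}, and \eqref{eq_403}, we find
\[
J(\bar t,t)=G_a^\gamma(t)+\langle r,G_a^{\bar\gamma}\rangle+\langle A_{a,\eps}^{-1}r,r'\rangle=\frac1{m_\gamma}+O\bigl(\eps Z^{O(1)}\bigr).
\]
Since $aT=o(T^4)$, this proves \eqref{eq_106}. \qed

\subsection{Proof of Theorem~\ref{thm_4}}

Part (a) has just been proved. In part (b), the form $Q$ is positive definite. Fix $t\in\R\setminus\Gamma$ and $0\ne\chi\in C_c^\infty(-1/2,1/2)$, and consider the test function
\[
F(z)=\Xi_{a/2}(z)\,\widehat\chi\bigl(a(z-t)\bigr)\in\Ha.
\]
Use \eqref{eq_301} with $a/2$ in place of $a$, $d=1$, and the largest allowed $T$. It gives
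\[
\|F\|^2\gg_ta^{-1},\qquad\|(z-t)F\|^2\ll a^{-3},\qquad\|(z-t)F\|_\Gamma^2\ll\exp(-c_L^4e^a).
\]
The last bound is $o(\omega a^{-3})$. Since $Q(F,F)\ge\omega\|F\|^2$, we obtain
\[
Q\bigl((z-t)F,(z-t)F\bigr)\ll_ta^{-2}Q(F,F).
\]
So every self-adjoint extension of $\D_a$ has a spectral point within $O_t(1/a)$ of $t$. This point is an eigenvalue, because the resolvent differs by rank at most one from that of the operator in Lemma~\ref{lem_2_1}, which has discrete spectrum. (That lemma applies: $J(i,0)\ne0$, since a nonreal zero $w$ of $J_0$ would make $J_0(z)(1-z\Re(1/w))/(1-z/w)$ a function of smaller norm with the same value at $0$.) As $\R\setminus\Gamma$ is dense in $\R$, the assertion follows. \qed

\section{The unperturbed form}\label{section_5}

We now prove Theorem~\ref{thm_3}. Throughout this section, $\omega=0$.

\subsection{Finitely many nonreal zeros}

We first record a consequence of translation invariance:
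\begin{equation}\label{eq_501}
\text{if $F\in\Ha$, $b>a$, and $Q_W(F,\mathcal H_b)=0$, then $F=0$.}
\end{equation}
Indeed, the functions $e^{ixz}F$ with $|x|\le(b-a)/2$ all lie in the finite-dimensional space $\Ker A_{(a+b)/2}$. They are linearly independent unless $F=0$.

Next, $\|\cdot\|_\Gamma$ is equivalent to $\|\cdot\|_{\log}$ on $\Ha$. By \eqref{eq_204}, \eqref{eq_205}, and $|Q_W(F,F)|\le\|F\|_\Gamma^2$, it suffices to show that $\|F\|\ll_a\|F\|_\Gamma$. Suppose that $\|F_n\|=1$ and $\|F_n\|_\Gamma\to0$. Then $F_n$ is bounded in $\Ha$, so a subsequence converges in $\PW_a$ to a nonzero $F\in\Ha$ vanishing on $\Gamma$. This contradicts \eqref{eq_501}.

We may thus regard $\Ha$ as a closed subspace of the Hilbert space $\ell^2(\Gamma,m)$ with norm $\|\cdot\|_\Gamma$. Let $\Pi_a$ be the orthogonal projection onto it, and let $K_w$ be its reproducing kernel for this norm. By \eqref{eq_301}, $G_a^\gamma\to m_\gamma^{-1}\mathbf 1_{\{\gamma\}}$ and $\|\Omega\|_\Gamma\to0$. Hence $\Pi_a\to I$ strongly and $\|K_0\|_\Gamma\to\infty$. The unit vectors $e_a=K_0/\|K_0\|_\Gamma$ therefore tend weakly to $0$, since $\langle F,e_a\rangle_\Gamma=F(0)/\|K_0\|_\Gamma$ for a fixed test function $F$ and large $a$.

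Let $\mathsf C$ be multiplication by $1/\gamma$ on $\ell^2(\Gamma,m)$. It is a Hilbert--Schmidt operator, so
\[
\mathsf C_a:=\mathsf C\Pi_a-\langle\cdot,e_a\rangle_\Gamma\,\mathsf Ce_a\longrightarrow\mathsf C
\]
in Hilbert--Schmidt norm. In this section we put $\Phi=K_0/K_0(0)$ and $\beta=\Phi'(0)$. As before, $\beta$ is real and vanishes if $\Xi$ is even. The range of $\mathsf C_a$ lies in $\Ha$, and $\mathsf C_aG=(G-G(0)\Phi)/z$ for $G\in\Ha$. Thus, for $F,G\in\Ha$ and $w\ne0$,
\begin{equation}\label{eq_502}
(I-w\mathsf C_a)G=F\quad\Longleftrightarrow\quad(z-w)G=zF-wG(0)\Phi.
\end{equation}
By induction, the root space of $\mathsf C_a$ at $1/w$ is spanned by those functions $\Phi/(z-w)^j$, $j\ge1$, that are entire.

The determinant $\det_2(I-z\mathsf C_a)$ is the product of $(1-z\lambda)e^{z\lambda}$ over the eigenvalues $\lambda$, counted with algebraic multiplicity. It is continuous in Hilbert--Schmidt norm, locally uniformly in $z$ \cite[Theorem 9.2]{Si05}. Hence Hadamard's theorem gives
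\[
e^{-\beta z}\Phi(z)={\det}_2(I-z\mathsf C_a)\longrightarrow{\det}_2(I-z\mathsf C)=\Delta_\Gamma(z).
\]

Let $w$ lie on a fixed circle about $0$ that avoids $\Gamma$. For large $a$, the inverses $(I-w\mathsf C_a)^{-1}$ are uniformly bounded. Given $F\in\Ha$, put $G=(I-w\mathsf C_a)^{-1}F\in\Ha$. Setting $z=w$ in \eqref{eq_502} gives $F(w)=G(0)\Phi(w)$. Moreover,
\[
G(0)-F(0)=w\|K_0\|_\Gamma\langle G,\mathsf C_a^*e_a\rangle_\Gamma=o\bigl(\|K_0\|_\Gamma\|F\|_\Gamma\bigr),
\]
because $\mathsf C_a^*e_a\to0$ in norm. It follows that
\begin{equation}\label{eq_503}
\Bigl\|\frac{e^{-\beta\bar w}K_w}{\|K_0\|_\Gamma}-\overline{\Delta_\Gamma(w)}\,e_a\Bigr\|_\Gamma\longrightarrow0
\end{equation}
uniformly on the circle. By the maximum principle, this holds locally uniformly on $\C$.

Now assume (i). The map $(y_\gamma)\mapsto(y_{\bar\gamma})$ is a self-adjoint involution $I-\mathsf N$, where $\mathsf N$ has finite rank. Hence $S_a:=I-\Pi_a\mathsf N\Pi_a$ converges to it in norm, and $S_a^{-1}$ exists and is uniformly bounded for large $a$. The operator $S_a$ commutes with $\Pi_a$, and $Q_W(F,G)=\langle S_aF,G\rangle_\Gamma$ on $\Ha$. This proves (ii), and shows that
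\[
J(w,z)=\langle S_a^{-1}K_w,K_z\rangle_\Gamma.
\]
Since $S_a^{-1}e_a-e_a=S_a^{-1}\Pi_a\mathsf Ne_a\to0$, formula \eqref{eq_503} yields \eqref{eq_108}. Thus (iii) and \eqref{eq_107} hold.

\subsection{Infinitely many nonreal zeros}

Suppose that (i) fails. Let $T(a)$ and $\eps(a)$ be as in the theorem, and let $\kappa(a)$ be the number of negative squares of \eqref{eq_102} on $\Ha$. Choose any $n$ points $\gamma\in\Gamma$ in the upper half-plane. As $b\to\infty$, the Gram matrix of the functions $G_b^\gamma-G_b^{\bar\gamma}$ for $Q_W$ tends to $\operatorname{diag}(-2/m_\gamma)$. So $Q_W$ is negative definite on an $n$-dimensional subspace of some $\mathcal H_b$. Since $\eps(a)\to0$, we conclude that $\kappa(a)\to\infty$.

Fix $b$, and give $\mathcal H_b$ the inner product $(F,G)=Q_W(F,G)+C\langle F,G\rangle$ with $C$ large. For $a<b$, let $P_a$ be the orthogonal projection onto $\Ha$. It is strongly continuous in $a$, because $\Ha$ is both the closure of $\bigcup_{a'<a}\mathcal H_{a'}$ and the intersection $\bigcap_{a'>a}\mathcal H_{a'}$ (compare \cite[Lemma 2.3]{Su26d}). On $\Ha$, the form \eqref{eq_102} is represented by
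\[
Y_a=I-P_a\mathsf K_aP_a,
\]
where $\mathsf K_a$ is the compact operator representing $C\langle\cdot,\cdot\rangle-\eps(a)\langle\cdot,\cdot\rangle_{T(a)}$. Both $\mathsf K_a$ and $Y_a$ are norm continuous in $a$. Hence $\kappa$ is constant on every interval on which the form is nondegenerate. Since $\kappa(a)\to\infty$, the last assertion of the theorem follows. Taking $\eps=0$ shows that (ii) fails.

It remains to disprove (iii). Let $\eps=0$. We first show that the degenerate values of $a$ are locally finite. Let $0\ne F\in\Ker A_a$ and $a'>a$, and let $\mathcal V\subset\Ha$ be a negative definite subspace of dimension $\kappa(a)$. By \eqref{eq_501}, there is $G\in\mathcal H_{a'}$ with $Q_W(F,G)\ne0$. After subtracting an element of $\mathcal V$, we may assume that $Q_W(G,\mathcal V)=0$. For a suitable small $\alpha\in\C$, the vector $F+\alpha G$ is negative and orthogonal to $\mathcal V$. Thus $\kappa(a')>\kappa(a)$. As $\kappa$ is finite and nondecreasing, the degenerate values form a sequence $a_1<a_2<\cdots\to\infty$.

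Choose $t\in\R\setminus\Gamma$ such that every $\Ker A_{a_n}$ contains a function not vanishing at $t$. This excludes only countably many $t$. Take $b>a_{n+1}$, and let $k\in\mathcal H_b$ represent evaluation at $t$ for $(\cdot,\cdot)$. On $(a_n,a_{n+1})$, the function
\[
a\longmapsto J(t,t)=(Y_a^{-1}P_ak,P_ak)
\]
is real and continuous.

Now $\mathsf K_a$ is positive and independent of $a$, so the eigenvalues of $Y_a$ below $1$ are nonincreasing in $a$ by the min--max principle. Those tending to $0$ as $a\downarrow a_n$ are therefore negative, and those tending to $0$ as $a\uparrow a_{n+1}$ are positive. In both cases their spectral projection converges to the projection onto the kernel, which does not annihilate $k$. The rest of the spectrum stays away from $0$. Hence $J(t,t)$ runs from $-\infty$ to $+\infty$ on $(a_n,a_{n+1})$.

So $J(t,t)=0$ at arbitrarily large nondegenerate values of $a$. Since $\Delta_\Gamma(t)\ne0$, formula \eqref{eq_108} cannot hold. This completes the proof of Theorem~\ref{thm_3}. \qed

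\begin{thebibliography}{99}

\bibitem{Bo00}
E. Bombieri, Remarks on Weil's quadratic functional in the theory of prime numbers, I, Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl. \textbf{11} (2000), 183--233.

\bibitem{CC23}
A. Connes, C. Consani, Spectral triples and $\zeta$-cycles, Enseign. Math. \textbf{69} (2023), 93--148.

\bibitem{CCM25}
A. Connes, C. Consani, H. Moscovici, Zeta spectral triples, EMS Ser. Lect. Math. \textbf{37} (2026).

\bibitem{DH36}
H. Davenport, H. Heilbronn, On the zeros of certain Dirichlet series, I, II, J. London Math. Soc. \textbf{11} (1936), 181--185, 307--312.

\bibitem{Fu64}
W. H. J. Fuchs, On the eigenvalues of an integral equation arising in the theory of band-limited signals, J. Math. Anal. Appl. \textbf{9} (1964), 317--330.

\bibitem{Go75}
A. A. Gonchar, On convergence of Pad\'e approximants for some classes of meromorphic functions, Mat. Sb. \textbf{97} (1975), 607--629.

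\bibitem{Hi88}
D. Hitt, Invariant subspaces of $H^2$ of an annulus, Pacific J. Math. \textbf{134} (1988), 101--120.

\bibitem{Lo46}
L. H. Loomis, A note on the Hilbert transform, Bull. Amer. Math. Soc. \textbf{52} (1946), 1082--1086.

\bibitem{Ma13}
W. F. Mascarenhas, Robust Pad\'e approximants may have spurious poles, arXiv:1309.5753.

\bibitem{Sa88}
D. Sarason, Nearly invariant subspaces of the backward shift, Oper. Theory Adv. Appl. \textbf{35} (1988), 481--493.

\bibitem{Si05}
B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., Providence, 2005.

\bibitem{Su26a}
M. Suzuki, Weil's quadratic form via the screw function, arXiv:2606.09096.

\bibitem{Su26b}
M. Suzuki, Spectral convergence associated with Weil's quadratic form, arXiv:2610.32704.

\bibitem{Su26c}
M. Suzuki, The local Weil explicit formula and related structures, arXiv:2611.33001.

\bibitem{Su26d}
M. Suzuki, The source of the Riemann xi-function, arXiv:2612.17242.

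\bibitem{Yo92}
H. Yoshida, On Hermitian forms attached to zeta functions, Adv. Stud. Pure Math. \textbf{21} (1992), 281--325.

\end{thebibliography}
\end{document}
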